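\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newcommand{\SPoS}{\mathrm{SPoS}}
\newcommand{\aSPoS}{\mathrm{aSPoS}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{The power and the limits of ordering in sequential scheduling games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An authority that cannot assign selfish jobs to machines may still be able to decide who chooses next. The \emph{sequential price of stability} (SPoS) measures how close to the optimal makespan this brings a subgame-perfect equilibrium. Whether the SPoS on unrelated machines is bounded by a constant has been open, both in general and for two machines. We answer both questions.

On two machines, a fixed order found by sorting gives $\SPoS\le 3+\sqrt2$; the previous bound was $n/2+1$ for $n$ jobs. On $m$ machines, the SPoS is $\Omega(\min\{m,n\})$, even if the order adapts to earlier moves and the authority breaks all ties; the previous lower bound was $3/2$. We also show that the SPoS is polynomial in $n$ for every fixed $m$, where only $2^n$ was known for $m\ge3$.
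\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whose turn it is may be the mildest way to intervene in a game. It needs no payments, removes no strategies and changes no costs. It can nevertheless change the outcome, because a player who moves early commits to a choice that the others must accept. This paper studies how much such an intervention can achieve in scheduling on unrelated machines. We find that it always gives a constant approximation on two machines, and that on many machines every order can be far from optimal.

\paragraph{Scheduling in turns.}
Each of $n$ jobs selects one of $m$ machines, and job $j$ needs time $p_{i,j}$ on machine $i$. A job pays the final load of the machine it selects. The jobs move one at a time with full information, so the outcome is a \emph{subgame-perfect equilibrium} (SPE). The social cost is the makespan.

Table~\ref{tab:example} shows why the order matters. If job 1 goes first, it takes machine 2, job 2 is left with machine 1, and the makespan is $4$. If job 2 goes first, it takes machine 2, and the outcome is optimal with makespan $3$.

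\begin{table}[tb]
\centering
\caption{A game in which only one of the two orders gives the optimum (in bold).}
\label{tab:example}
\begin{tabular}{c|c|c}
\hline
 & job 1 & job 2\\ \hline
machine 1 & $\mathbf{3}$ & $4$\\ \hline
machine 2 & $2$ & $\mathbf{3}$\\ \hline
\end{tabular}
\end{table}

\paragraph{From the worst order to the best.}
The ratio between the equilibrium and optimal makespans under the worst order is the sequential price of anarchy of \citet{Leme2012}. It lies between $2^{\Omega(\sqrt n)}$ and $2^n$ \citep{Bilo2015}. To see how much of this loss a good order avoids, \citet{Chen2020} introduced two measures.
\begin{enumerate}
\item \emph{Fixed orders.} The authority inspects the instance and announces a permutation of the jobs. The ratio it can guarantee is the SPoS.
\item \emph{Adaptive orders.} The authority announces a rule that selects the next job from the moves made so far. The ratio it can guarantee is the adaptive SPoS.
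\end{enumerate}
For two machines they proved that the adaptive SPoS is $1$ and that the SPoS is at most $n/2+1$. For three or more machines they proved that the adaptive SPoS is at least $3/2$. These results leave open whether a fixed order guarantees any constant on two machines. They also leave open whether one constant works for all $m$.

\paragraph{Our contributions.}
We settle both questions and improve the general upper bound. All three results hold for every SPE, so none depends on a tie-breaking rule (see Table~\ref{tab:results}).
\begin{enumerate}
\item On two machines, $\SPoS\le3+\sqrt2<4.42$ (Section~\ref{sec:two}). The order takes $O(n\log n)$ time to compute and does not use an optimal schedule. It is arranged so that the jobs in its middle block stop using their slow machine once the loads are nearly balanced.
\item On $m$ machines, $\SPoS\le(n+2)^{m^2}$ (Section~\ref{sec:poly}). We group the jobs by a range of values that their processing times avoid, and show that a group can make only a few large increases to the makespan.
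\item The adaptive SPoS, and hence the SPoS, is at least $\min\{m,n\}/56$ (Section~\ref{sec:adaptive}). The instance is a chain of pairs of machines. Jobs displaced from one pair cause a displacement in the next, whether they move before or after the jobs of that pair.
\end{enumerate}

\begin{table}[tb]
\centering
\caption{Bounds for the best order. New results carry a ``$*$''.}
\label{tab:results}
\begin{tabular}{l|c|c}
\hline
 & before & now\\ \hline
Fixed order, $2$ machines & $\le n/2+1$ & $\le 3+\sqrt2$ $^*$\\ \hline
Fixed order, constant $m\ge3$ & $\le 2^n$ & $\le (n+2)^{m^2}$ $^*$\\ \hline
Fixed or adaptive order, general $m$ & $\ge 3/2$ & $\Omega(\min\{m,n\})$ $^*$\\ \hline
\end{tabular}
\end{table}

\paragraph{Further related work.}
The closest work is that of \citet{Chen2020}. Their bound of $n/2+1$ splits the jobs into two blocks according to an optimal schedule, and uses the fact that a job in the last block can protect itself by taking that block's machine. We use this observation in Lemma~\ref{lem:last}. Section~\ref{sec:poly} bounds the increase in makespan uniformly over initial loads. This technique is due to \citet{Leme2012}, and we use it in the form given by \citet{ChenXu2020}. Chains in which each job displaces the next are familiar from lower bounds for a prescribed order, such as the linear bound of \citet{Leme2012}. The new feature of our chain is that no order breaks it.

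With simultaneous moves, some optimal schedule is always a Nash equilibrium \citep{EvenDar2003}, and every strong equilibrium is within a factor $m$ of the optimum \citep{Fiat2007}. Our lower bound shows that the best sequential order cannot improve on the latter guarantee by more than a constant factor. For identical machines, \citet{Hassin2015} analyze arbitrary orders and the longest-first order. The design of orders for sequential matching games is studied by \citet{Kawase2018}.

\section{Preliminaries}\label{sec:prelim}

We define the game, the two kinds of orders and the corresponding measures of inefficiency.

\paragraph{The game.}
Write $[k]=\{1,\dots,k\}$. An instance has jobs $[n]$, machines $[m]$ and processing times $p_{i,j}\ge0$. A \emph{history} is a sequence of distinct jobs together with the machines they have chosen. The load of a machine at a history is the total processing time of the jobs on it. Once all jobs have moved, we write $L_i$ for the load of machine $i$ and $L_{\max}=\max_iL_i$. A job on machine $i$ pays $L_i$.

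\paragraph{Orders and equilibria.}
An \emph{adaptive order} names, at each incomplete history, a job that has not yet moved. A \emph{fixed order} is the special case given by a permutation. The order is known to all jobs.

An SPE prescribes a move at every incomplete history. This move must minimize the mover's cost, given that the prescribed moves are made afterwards. The play that the SPE generates from a history is the \emph{continuation} of that history. Backward induction shows that an SPE exists, and ties may give several.

\paragraph{Inefficiency under the best order.}
Let $\OPT$ be the minimum makespan, which we assume to be positive. For given $n$ and $m$,
\[
\SPoS=\sup_{\text{instances}}\ \min_{\text{fixed orders}}\ \max_{\text{SPEs}}\ \frac{L_{\max}}{\OPT}\,.
\]
The adaptive version $\aSPoS$ takes the minimum over adaptive orders, so $\aSPoS\le\SPoS$. Our results remain true if the maximum over SPEs is replaced by a minimum.

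\paragraph{Additional notation.}
Let $p_j=\min_ip_{i,j}$, $P=\sum_jp_j$ and $p^*=\max_jp_j$. Then
\begin{equation}\label{eq:opt}
\OPT\ge P/m\qquad\text{and}\qquad \OPT\ge p^*>0\,.
\end{equation}

\section{Fixed orders on two unrelated machines}\label{sec:two}

In this section we write $a_j=p_{1,j}$ and $b_j=p_{2,j}$, and let $a(S)$ and $b(S)$ be their sums over a set $S$ of jobs. We use the constants $R=2+\sqrt2$ and $\eta=2-\sqrt2$, which satisfy
\begin{equation}\label{eq:const}
2-\eta=R-2=\eta(R-1)\,.
\end{equation}

\paragraph{The order.}
Name the machines so that $\sum_{j:\,a_j\le b_j}p_j\ge P/2$. At least one of the two namings has this property. Partition the jobs into
\[
A=\{j: a_j\le b_j,\ b_j>0\},\qquad B=\{j:a_j>Rb_j\},\qquad C=[n]\setminus(A\cup B)\,.
\]
Every $j\in C$ satisfies $b_j\le a_j\le Rb_j$, and
\begin{equation}\label{eq:half}
a(A)+b(B)+b(C)=P,\qquad b(B)+b(C)\le P/2\le a(A)\,.
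\end{equation}
The jobs of $C$ move first, in any order. The jobs of $A$ follow in \emph{nondecreasing order of $b_j$}. The jobs of $B$ move last, in any order. Fix an SPE for this order.

\paragraph{Additional notation.}
The \emph{middle phase} consists of the histories at which all of $C$ and none of $B$ have moved. It ends when all of $A$ have moved. At a history of this phase, let $D_1,D_2$ be the current loads and let $A'$ be the set of jobs of $A$ yet to move. Define
\[
U=D_1+a(A'),\qquad W=D_2+b(B)\,.
\]
These would be the final loads if $A'$ chose machine 1 and $B$ chose machine 2. A job $j\in A$ \emph{stays} if it chooses machine 1 and \emph{leaves} otherwise. Staying changes neither $U$ nor $W$. Leaving lowers $U$ by $a_j$ and raises $W$ by $b_j$, so it raises $W-U$ by at most $2b_j$.

\medskip
The next three lemmas apply both on and off the equilibrium path. The first says that the jobs of $B$ can take only a little load off machine 2.

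\begin{lemma}\label{lem:last}
If the middle phase ends with values $U$ and $W$, then the continuation has $L_{\max}\le\max\{U,W\}$. Moreover, either $L_2=W$ or $L_2>W-(W-U)/R$.
\end{lemma}
\begin{proof}
Let $K\subseteq B$ be the set of jobs that choose machine 1. Then $L_1=U+a(K)$ and $L_2=W-b(K)$. If $K=\emptyset$, both statements hold. Otherwise, a job of $K$ could have chosen machine 2 and paid at most $W$, whatever the others did. Hence $U+a(K)\le W$. This gives $L_{\max}\le W$ and $b(K)<a(K)/R\le(W-U)/R$. \qed
\end{proof}

It follows that a job of $A$ cannot gain by leaving when the imbalance is small compared with its own size.

\begin{lemma}\label{lem:freeze}
Suppose that $j\in A$ is about to move and that
\[
-\eta b_j\le W-U\le(R-2)b_j\,.
\]
Then $j$ and all later jobs of $A$ stay.
\end{lemma}
\begin{proof}
We use backward induction on the position of $j$. Let $x=W-U$.

Suppose that $j$ stays. If $A$ has a next job $j'$, then the hypothesis holds for it, because $x$ is unchanged and $b_{j'}\ge b_j$. So all later jobs of $A$ stay, and the middle phase ends with the same $U$ and $W$. By Lemma~\ref{lem:last}, job $j$ pays at most $\max\{U,W\}$.

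Suppose that $j$ leaves. Let $S$ consist of $j$ and the later jobs of $A$ that leave in the continuation, and let $\beta=b(S)\ge b_j>0$. The middle phase ends with values $U',W'$ such that $W'=W+\beta$ and $W'-U'\le x+2\beta$. Since $x+2\beta>0$, both alternatives of Lemma~\ref{lem:last} give
\begin{equation}\label{eq:leave}
L_2>W+\beta-\frac{x+2\beta}{R}=W+\frac{(R-2)\beta-x}{R}\,.
\end{equation}
As $x\le(R-2)\beta$, the right-hand side is at least $W$. By \eqref{eq:const} and $-x\le\eta\beta$, we also have
\[
(R-2)\beta=(R-1)\eta\beta\ge-(R-1)x\,,
\]
so the right-hand side of \eqref{eq:leave} is at least $W-x=U$. Thus leaving costs strictly more than $\max\{U,W\}$, and $j$ stays. \qed
\end{proof}

The interval in Lemma~\ref{lem:freeze} has length $2b_j$, so the move of job $j$ cannot carry $W-U$ across it. This lets us bound the load that $A$ puts on machine 2.

\begin{lemma}\label{lem:middle}
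Consider a history of the middle phase. If a job $j\in A$ is about to move, assume that $W-U\le(R-2)b_j$. Then, in the continuation, the load of machine 2 at the end of the middle phase is at most $\max\{D_2,U\}$.
\end{lemma}
\begin{proof}
We use induction on $|A'|$. If $A'=\emptyset$, the load is $D_2$. Otherwise let $j$ be the mover. If $W-U\ge-\eta b_j$, the load remains $D_2$ by Lemma~\ref{lem:freeze}.

So assume $W-U<-\eta b_j$. In particular, $D_2\le W<U$. After either move of $j$, the new value of $W-U$ is less than $(2-\eta)b_j=(R-2)b_j$. Since $A$ is sorted, the induction hypothesis applies after both moves. Let $y_{\rm stay}$ and $y_{\rm leave}$ be the loads of machine 2 at the end of the middle phase in the two continuations. Then
\[
y_{\rm stay}\le U,\qquad y_{\rm leave}\le\max\{D_2+b_j,\ U-a_j\}\,.
\]
It remains to show that $D_2+b_j\le U$ if the SPE prescribes that $j$ leaves. Consider what would happen if $j$ stayed instead.

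\paragraph{Case 1.} Some later job $j'\in A$ would leave. Then
\[
D_2+b_j\le D_2+b_{j'}\le y_{\rm stay}\le U\,.
\]

\paragraph{Case 2.} No later job of $A$ would leave. Then $j$ would pay at most $\max\{U,W\}=U$ by Lemma~\ref{lem:last}. Leaving costs at least $D_2+b_j$ and is a best response, so again $D_2+b_j\le U$. \qed
\end{proof}

\begin{theorem}\label{thm:two}
On two unrelated machines, one can compute in $O(n\log n)$ time a fixed order under which every SPE has makespan at most $(3+\sqrt2)\,\OPT$. In particular, $\SPoS\le3+\sqrt2$.
\end{theorem}
\begin{proof}
Let $D_2,U,W$ be the values at the start of the middle phase. Whatever the jobs of $C$ have chosen, \eqref{eq:half} gives
\[
D_2\le W\le b(C)+b(B)\le a(A)\le U\le a(A)+R\,b(C)\,.
\]
So Lemma~\ref{lem:middle} applies, and the phase ends with values $U'\le U$ and $W'\le U+b(B)$. By Lemma~\ref{lem:last}, \eqref{eq:half} and \eqref{eq:opt},
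\begin{align*}
L_{\max}&\le U+b(B)\le a(A)+R\bigl(b(B)+b(C)\bigr)\\
&\le\frac{1+R}{2}\,P\le(3+\sqrt2)\,\OPT\,.
\end{align*}
Computing the order takes linear time plus one sort. \qed
\end{proof}

\section{Fixed orders on $m$ unrelated machines}\label{sec:poly}

This section gives a polynomial bound for every fixed number of machines. For a list $Q$ of jobs, let $\Delta L(Q)$ be the supremum of $L_{\max}-\|\mathbf D\|_\infty$ over all initial loads $\mathbf D\in\mathbb R_+^m$ and all SPEs of the game in which $Q$ plays in order on top of $\mathbf D$ \citep{Leme2012,ChenXu2020}. We write $GQ$ for the list $G$ followed by $Q$.

The standard estimate allows $\Delta L$ to double each time a job is put in front of a list. The key lemma shows that the growth is polynomial if the added jobs have no processing times of intermediate size.

\begin{lemma}\label{lem:gap}
Let $\theta\ge p^*$, and let $G$ and $Q$ be disjoint lists of jobs with $\Delta L(Q)\le\theta$. If no job of $G$ has a processing time in the open interval $\bigl(\theta,\theta(n+2)^m\bigr)$, then $\Delta L(GQ)\le\theta(n+2)^m$.
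\end{lemma}
\begin{proof}
Fix initial loads $\mathbf D$ and an SPE for $GQ$. Let $c_0=\|\mathbf D\|_\infty$ and $k=|G|$. Call a machine \emph{low} at a history if its load is less than $c_0$. Loads never decrease, so no machine becomes low. For $t\ge0$ and $r\ge-1$, define
\[
F(t,r)=\theta\bigl((t+2)^{r+1}-1\bigr)\ge 0\,.
\]
Since $(t+2)^{r+1}\ge(t+1)^{r+1}+(t+1)^r$ for $r\ge0$, we have
\begin{equation}\label{eq:rec}
F(t,r)\ge\theta+F(t-1,r)+F(t-1,r-1)\qquad(t\ge1,\ r\ge0)\,.
\end{equation}

\begin{claim}
Consider a history at which $t$ jobs of $G$ and all jobs of $Q$ remain, at most $r$ machines are low $(r\ge0)$, and all loads are at most $c$. If
\begin{equation}\label{eq:budget}
c+F(t,r)\le c_0+F(k,m-1)\,,
\end{equation}
then the continuation has makespan at most $c+F(t,r)$.
\end{claim}

We prove the claim by induction on $t$. For $t=0$ it follows from $\Delta L(Q)\le\theta\le F(0,r)$. Let $t\ge1$, let $j$ be the mover, and put
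\[
c'=c+\theta+F(t-1,r)\,.
\]
By \eqref{eq:rec}, $c'+F(t-1,r-1)\le c+F(t,r)$. This ensures \eqref{eq:budget} in both uses of the induction hypothesis below.

After any move that keeps all loads at most $c+\theta$, the hypothesis for $(t-1,r,c+\theta)$ bounds the makespan by $c'$. Choosing a fastest machine is such a move, so $j$ pays at most $c'$ in equilibrium. If the equilibrium move is also of this kind, we are done.

Otherwise $j$ raises the load of some machine $i$ above $c+\theta$. Then $p_{i,j}>\theta$, and therefore
\[
p_{i,j}\ge\theta(n+2)^m>F(k,m-1)\,.
\]
The new load of $i$ is at most $j$'s cost, hence at most $c'\le c_0+F(k,m-1)$. So $i$ was low before the move, and $r\ge1$. It is not low afterwards, as $c\ge c_0$. All loads are now at most $c'$, and the hypothesis for $(t-1,r-1,c')$ bounds the makespan by $c'+F(t-1,r-1)\le c+F(t,r)$. This proves the claim.

Initially at most $m-1$ machines are low. The claim for $(k,m-1,c_0)$ gives $L_{\max}-c_0\le F(k,m-1)\le\theta(n+2)^m$. \qed
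\end{proof}

\begin{theorem}\label{thm:poly}
On $m$ unrelated machines, $\SPoS\le(n+2)^{m^2}$.
\end{theorem}
\begin{proof}
Let $\theta_q=p^*(n+2)^{mq}$ for $q=0,\dots,m$. The $m$ open intervals $(\theta_{q-1},\theta_q)$, $q\in[m]$, are disjoint and lie above $p^*$. A job has at most $m-1$ processing times above $p^*$, so one of these intervals contains none of its processing times. Choose such a $q$ and put the job in a list $G_q$.

Use the order $G_mG_{m-1}\cdots G_1$. The empty list has $\Delta L=0\le\theta_0$. Applying Lemma~\ref{lem:gap} with $\theta=\theta_{q-1}$ for $q=1,\dots,m$ gives $\Delta L(G_q\cdots G_1)\le\theta_q$. By \eqref{eq:opt}, every SPE has $L_{\max}\le\theta_m\le(n+2)^{m^2}\OPT$. \qed
\end{proof}

\section{Adaptive orders}\label{sec:adaptive}

We now construct an instance on which every adaptive order fails. Its jobs and machines are arranged in levels. We show that if all jobs of one level use their fastest machines, then so do all jobs of the level below, and that this is impossible on level 1.

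\paragraph{The instance.}
Fix an integer $h\ge1$ and $0<\epsilon<1/3$. Let $t_\ell=7+\ell(1-3\epsilon)$ for $\ell=0,\dots,h$. For $\ell\in[h]$, let
\[
g_\ell=t_{\ell-1}-2\epsilon,\qquad s_\ell=t_{\ell-1}-3-\epsilon\,.
\]
All three sequences are increasing and larger than $1$, and
\begin{equation}\label{eq:chain}
g_\ell<s_\ell+3<t_{\ell-1}<t_\ell<g_\ell+1,\qquad 2s_\ell>t_{\ell-1}\,.
\end{equation}

Each job has a level in $\{0,\dots,h\}$ and a type in $\{0,1\}$. Level $0$ has one job of each type. Each level $\ell\in[h]$ has two \emph{shared} machines $X_\ell^0,X_\ell^1$ and six jobs. For $e\in\{0,1\}$, three of these jobs have \emph{home} $X_\ell^e$: two of type $e$ and one of type $1-e$. Every job also has a \emph{private} machine of its own. In total there are $6h+2$ jobs and $8h+2$ machines.

A job of level $\ell$ and type $f$ has the following processing times (see Table~\ref{tab:level}):
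\begin{enumerate}
\item $t_\ell$ on its private machine;
\item if $\ell\ge1$, time $1$ on its home and $g_\ell$ on the other shared machine of level $\ell$;
\item if $\ell<h$, time $s_{\ell+1}$ on $X_{\ell+1}^f$ and $g_{\ell+1}$ on $X_{\ell+1}^{1-f}$;
\item the \emph{prohibitive} time $t_h+1$ on every other machine.
\end{enumerate}
Placing the level-$0$ jobs on their private machines and all other jobs at home shows that $\OPT\le7$.

\begin{table}[tb]
\centering
\caption{The jobs with non-prohibitive times on the shared machines of level $\ell$.}
\label{tab:level}
\begin{tabular}{c|c|c|c|c}
\hline
 & \multicolumn{2}{c|}{jobs of level $\ell-1$} & \multicolumn{2}{c}{jobs of level $\ell$}\\
 & type $0$ & type $1$ & home $X_\ell^0$ & home $X_\ell^1$\\ \hline
$X_\ell^0$ & $s_\ell$ & $g_\ell$ & $1$ & $g_\ell$\\ \hline
$X_\ell^1$ & $g_\ell$ & $s_\ell$ & $g_\ell$ & $1$\\ \hline
own private machine & $t_{\ell-1}$ & $t_{\ell-1}$ & $t_\ell$ & $t_\ell$\\ \hline
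\end{tabular}
\end{table}

\paragraph{Additional notation.}
A job on a shared machine of level $\ell$ is a \emph{resident}, a \emph{guest} or an \emph{occupier} if its time there is $1$, $s_\ell$ or $g_\ell$, respectively. A history is \emph{tidy} if
\begin{itemize}
\item no job uses a prohibitive time,
\item every occupier is alone on its machine, and
\item no machine has two guests.
\end{itemize}
A move is tidy if it leads from a tidy history to a tidy history.

\medskip
Fix any adaptive order and any SPE. The first lemma is all that we need to know about play off the equilibrium path.

\begin{lemma}\label{lem:tidy}
The continuation of a tidy history is tidy. Consequently, a job that makes a tidy move to a shared machine of level $\ell$ pays exactly $g_\ell$ if it is an occupier, and at most $s_\ell+3$ otherwise.
\end{lemma}
\begin{proof}
We use induction on the number of remaining jobs; with none there is nothing to prove. Let the mover $j$ have level $\ell$. Choosing its private machine is a tidy move. By induction no other job would join it there, so $j$ pays at most $t_\ell$ in equilibrium.

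By \eqref{eq:chain}, every untidy move puts $j$ on a machine whose load already exceeds $t_\ell$:
\begin{itemize}
\item A prohibitive time exceeds $t_\ell$ on its own.
\item If $j$'s time is not prohibitive and its machine now holds an occupier and another job, then that machine has level $\ell'\in\{\ell,\ell+1\}$. Its load is at least $g_{\ell'}+1>t_{\ell'}\ge t_\ell$.
\item If $j$ is a second guest, the load is at least $2s_{\ell+1}>t_\ell$.
\end{itemize}
So the equilibrium move is tidy, and by induction so is the rest of the continuation.

In a tidy complete history an occupier is alone. A shared machine without an occupier holds at most three residents and one guest. This gives the stated costs. \qed
\end{proof}

The empty history is tidy, so the whole equilibrium path is tidy. Call a level $\ell\in[h]$ \emph{settled} if all six of its jobs are at home in the equilibrium schedule. The shared machines of a settled level have no occupier.

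\begin{lemma}\label{lem:type}
If level $\ell$ is settled, then there is a type $f$ such that, in the equilibrium schedule, no job of level $\ell-1$ and type $f$ is on its private machine or on a shared machine of level $\ell$.
\end{lemma}
\begin{proof}
Suppose that both $X_\ell^0$ and $X_\ell^1$ end with a guest. Then both have load $s_\ell+3$. Among the eight jobs on them, let $j$ be the one that moved first. Both machines were empty at its turn. Whether $j$ is a resident or a guest, its time on the machine of the pair that it did not choose is $g_\ell$. Moving there would have been tidy, and by Lemma~\ref{lem:tidy} it would have cost $g_\ell<s_\ell+3$. This is a contradiction.

So some $X_\ell^f$ holds only residents throughout the equilibrium path. Consider a job of level $\ell-1$ and type $f$. At its turn, joining $X_\ell^f$ as a guest is a tidy move and costs at most $s_\ell+3<t_{\ell-1}$. Hence the job does not choose its private machine. It is not on $X_\ell^f$, which has no guest, nor on $X_\ell^{1-f}$, which has no occupier. \qed
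\end{proof}

\begin{lemma}\label{lem:settled}
No level $\ell\in[h]$ is settled.
\end{lemma}
\begin{proof}
Suppose otherwise. Let $\ell$ be the lowest settled level, and take $f$ from Lemma~\ref{lem:type}. If $\ell=1$, the level-$0$ job of type $f$ uses a prohibitive time, contrary to Lemma~\ref{lem:tidy}.

So $\ell\ge2$, and the three jobs of level $\ell-1$ and type $f$ all lie on the shared machines of level $\ell-1$. Two of them have home $X_{\ell-1}^f$. They cannot both be occupiers of $X_{\ell-1}^{1-f}$, so $X_{\ell-1}^f$ has a resident. The third job therefore cannot be an occupier of $X_{\ell-1}^f$, so it is a resident of $X_{\ell-1}^{1-f}$. Both machines end with a resident, and thus neither has an occupier at any point of the equilibrium path.

Now take any job of level $\ell-1$. At its turn, going home is a tidy move, so its equilibrium cost is at most $s_{\ell-1}+3$. Its private machine would cost $t_{\ell-1}$, which is larger. If it were a guest on the settled level $\ell$, it would pay $s_\ell+3$, which is also larger. It is not an occupier, since levels $\ell-1$ and $\ell$ have none. So it is at home. Hence level $\ell-1$ is settled, contradicting the choice of $\ell$. \qed
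\end{proof}

\begin{theorem}\label{thm:lower}
For $n$ jobs and $m$ unrelated machines,
\[
\SPoS\ge\aSPoS\ge\frac{\min\{m,n\}}{56}\,.
\]
This holds even if the authority chooses the SPE as well as the order.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:settled}, under every adaptive order and in every SPE, some job of level $h$ is away from home. All its other processing times are at least $g_h$. Therefore
\[
\frac{L_{\max}}{\OPT}\ge\frac{g_h}{7}=\frac{7+(h-1)(1-3\epsilon)-2\epsilon}{7}\,,
\]
which tends to $(h+6)/7$ as $\epsilon\to0$.

Let $\nu=\min\{m,n\}$. The theorem is trivial for $\nu<10$. Otherwise take $h=\lfloor(\nu-2)/8\rfloor\ge1$. The instance has at most $\nu$ jobs and at most $\nu$ machines, and $(h+6)/7\ge(\nu+39)/56$.

To reach exactly $m$ machines and $n$ jobs, first add machines on which all existing jobs have the prohibitive time. Then add jobs with time $0$ on every machine. The added jobs never change a load, and the three lemmas hold unchanged if these jobs are ignored in the definition of a tidy history. \qed
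\end{proof}

\section{Conclusion}\label{sec:conclusion}

Choosing the order of play gives a constant approximation on two unrelated machines, without any adaptivity. It gives a polynomial approximation on any fixed number of machines. It cannot give a constant approximation in general: the loss can be linear in the number of machines, even for an authority that reacts to every move and breaks every tie.

We have not determined the exact values. On two machines the SPoS lies between $1$ and $3+\sqrt2$, and it remains open whether some fixed order always has an optimal SPE. For each fixed $m\ge3$, it remains open whether the SPoS or the adaptive SPoS is bounded independently of $n$.

\begin{thebibliography}{8}

\bibitem[Bil\`o et~al., 2015]{Bilo2015}
Bil\`o, V., Flammini, M., Monaco, G., and Moscardelli, L. (2015).
Some anomalies of farsighted strategic behavior.
\emph{Theory of Computing Systems}, 56(1).

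\bibitem[Chen et~al., 2020]{Chen2020}
Chen, C., Giessler, P., Mamageishvili, A., Mihal\'ak, M., and Penna, P. (2020).
Sequential solutions in machine scheduling games.
In \emph{Proc.\ WINE}. arXiv:1611.04159.

\bibitem[Chen and Xu, 2020]{ChenXu2020}
Chen, C. and Xu, Y. (2020).
The curse of rationality in sequential scheduling games.
arXiv:2009.03634.

\bibitem[Even-Dar et~al., 2003]{EvenDar2003}
Even-Dar, E., Kesselman, A., and Mansour, Y. (2003).
Convergence time to Nash equilibria.
In \emph{Proc.\ ICALP}.

\bibitem[Fiat et~al., 2007]{Fiat2007}
Fiat, A., Kaplan, H., Levy, M., and Olonetsky, S. (2007).
Strong price of anarchy for machine load balancing.
In \emph{Proc.\ ICALP}.

\bibitem[Hassin and Yovel, 2015]{Hassin2015}
Hassin, R. and Yovel, U. (2015).
Sequential scheduling on identical machines.
\emph{Operations Research Letters}, 43(5).

\bibitem[Kawase et~al., 2018]{Kawase2018}
Kawase, Y., Yamaguchi, Y., and Yokoi, Y. (2018).
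Subgame perfect equilibria of sequential matching games.
arXiv:1804.10353.

\bibitem[Paes~Leme et~al., 2012]{Leme2012}
Paes~Leme, R., Syrgkanis, V., and Tardos, \'E. (2012).
The curse of simultaneity.
In \emph{Proc.\ ITCS}, pages 60--67.

\end{thebibliography}

\end{document}
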